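\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\def\pp{\mathcal{P}}
\def\cc{\mathcal{C}}
\def\ff{\mathcal{F}}
\def\ve{\varepsilon}
\def\P{\mathbb{P}}
\def\E{\mathbb{E}}
\def\down{\mathrm{Down}}

\title{A short proof of Krikun's conjecture on separating cycles\\
in the uniform infinite planar quadrangulation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Le Gall and Leh\'ericy proved that, in the uniform infinite planar
quadrangulation, the shortest cycle separating the ball of radius $R$ from
infinity has length of order $R$. We give a short proof of their theorem, by
cutting the map along a shortest cycle and solving a triangular linear system
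for the weight of the inner part. The argument improves their bound
$O(\ve^{\delta})$, $\delta<2$, on the probability of a cycle of length at most
$\ve R$ to the optimal $O(\ve^2)$. It also shows that the half-length of the
shortest cycle enclosing a ball has a negative binomial distribution.
\end{abstract}

\section{Introduction}

The uniform infinite planar quadrangulation, or UIPQ, is the local limit of large
uniform rooted quadrangulations of the sphere. It was constructed by Krikun
\cite{Kr}, following the work of Angel and Schramm \cite{AS} on triangulations.
We denote it by $\pp$ and its root vertex by $\rho$. For an integer $r\geq1$, the
ball $B_r$ consists of the faces having a vertex within distance $r-1$ of $\rho$.
Although the outer boundary of $B_r$ has length of order $r^2$, Krikun found a
cycle around $B_r$ with length of order $r$, and he conjectured that this order is
minimal. After a partial result of Curien and Le Gall \cite{CLG}, the conjecture
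was proved by Le Gall and Leh\'ericy \cite{LL}.

As in \cite{LL}, a cycle \emph{separates $B_R$ from infinity} if it avoids the
vertices of $B_R$ and meets every infinite self-avoiding path started at one of
them. Let $L(R)$ be the minimal length of such a cycle. Our purpose is to give a
simple proof of the following theorem.

\begin{theorem}\label{main}
Let $R\geq1$ be an integer.
\begin{itemize}
\item[\rm(i)] For every $\ve>0$, we have $\P(L(R)\leq\ve R)\leq 9e^2\,\ve^2$.
\item[\rm(ii)] For every $a>0$, we have $\P(L(R)\geq aR)\leq 6\,e^{-a/10}$.
\end{itemize}
\end{theorem}

This contains \cite[Theorem 1]{LL}, where (ii) is stated with unspecified
constants and (i) with $C_\delta\,\ve^\delta$, for any $\delta<2$, in place of
$9e^2\ve^2$. The exponent $2$ was predicted in \cite{LL}, and Riera \cite{Rie}
established it for the Brownian plane. The isoperimetric inequalities of
\cite{LL} are deduced there from this theorem and from volume estimates, and we do
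not return to them.

It is convenient to work with a variant of $L(R)$. Let $\Lambda_r$ be the minimal
length of a cycle that encloses all faces of $B_r$. Equivalently, the cycle
surrounds $\rho$ and stays at distance at least $r$ from it. For real $s\geq0$, set
$$f_s=\frac{s}{s+2}.$$
Both parts of Theorem \ref{main} come from a single identity.

\begin{proposition}\label{key}
There are numbers $t_\ell\geq0$, which do not depend on $r$, such that for all
integers $r,\ell\geq1$,
$$\P(\Lambda_r=2\ell)=t_\ell\,(1-f_r)^2\,f_r^{\,\ell-1}.$$
\end{proposition}

The values of $t_\ell$ are not needed for Theorem \ref{main}, because it suffices
to compare two radii. They are nevertheless forced by the fact that probabilities
add up to one. This gives a complement which, to our knowledge, is new.

\begin{theorem}\label{exact}
We have $t_\ell=\ell$ for every $\ell\geq1$. In particular, $\Lambda_r/r$
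converges in distribution as $r\to\infty$ to the law with density $ue^{-u}$ on
$(0,\infty)$.
\end{theorem}

The proof in \cite{LL} combines the skeleton decomposition of hulls, estimates for
the associated branching process, a comparison between infinite quadrangulations
with simple and with general boundary, and an estimate on discrete bridges. We use
none of these. Instead, we cut $\pp$ along the innermost shortest cycle enclosing
$B_r$. This factorizes $\P(\Lambda_r=2\ell)$ into the weight $G_r(\ell)$ of the
inside and a weight of the outside which does not involve $r$. The same cut can be
made in a finite quadrangulation with a boundary of length $2q$, and it produces
the same factor $G_r(\ell)$. These finite maps are easy to count with labeled
trees, and letting $q$ vary gives a triangular system that determines $G_r(\ell)$.

Several ingredients come from earlier work. Maps with two boundaries were cut
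along an extremal shortest separating cycle by Bernardi and Fusy \cite{BF} and by
Bouttier and Guitter \cite[Section 9.3]{BG14}. Bouttier, Guitter and Miermont
\cite[Section 6]{BGM} used this to study the length of that cycle in large finite
quadrangulations. The formulas of Lemma \ref{tight} are known from
\cite{BG14,BGM}, where slices are used. The function $\pi$ of Section
\ref{sec:dist} is due to Bouttier, Di Francesco and Guitter \cite{BDG03}, its
interpretation \eqref{shift} is essentially in \cite{Kr,CMM}, and formula
\eqref{V} is due to Bouttier and Guitter \cite{BG09}. We prove all of these below.
Our contribution is to put a metric ball in the place of one boundary and to solve
the resulting system.

Section \ref{sec:prelim} recalls the three classical results that we take for
granted, describes the cut and does the counting. Proposition \ref{key} and
Theorem \ref{main}(i) are proved in Section \ref{sec:lower}, and Theorem
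\ref{main}(ii) in Section \ref{sec:upper}. Section \ref{sec:exact}, which is not
needed for Theorem \ref{main}, contains the proof of Theorem \ref{exact}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Three classical results}\label{sec:facts}

All maps are planar, and infinite maps are locally finite and one-ended. All faces
are quadrangles, except possibly for an \emph{inner face} and, in a finite map, an
\emph{outer face}. These two distinguished faces have even degree, and each has a
marked corner unless we say otherwise. Cycles are simple, and they have even
length since our maps are bipartite. The \emph{weight} of a finite map $M$ is
$12^{-|M|}$, where $|M|$ is the number of non-distinguished faces.

\medskip
\noindent{\bf(A) The local limit} \cite{Kr,CMM}. The number
$c_n=\frac{2\cdot3^n}{(n+1)(n+2)}\binom{2n}{n}$ of rooted quadrangulations with
$n$ faces satisfies $c_{n+1}/c_n\to12$. If an event depends only on a ball of
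fixed radius around the root, then its probability for a uniform rooted
quadrangulation with $n$ faces converges to its probability for $\pp$. Almost
surely, $\pp$ is locally finite and one-ended.

\medskip
\noindent{\bf(B) Tutte's formula for two boundaries} \cite{Tut}. For $p,q\geq1$,
the total weight of the finite maps with an inner face of degree $2p$ and an outer
face of degree $2q$ is
\begin{equation}\label{W}
W(p,q)=2^{p+q}\,\frac{pq}{p+q}\binom{2p}{p}\binom{2q}{q}.
\end{equation}
In this form, it is the two-boundary case of the main theorem of \cite{CF}. The
number $2$ is the value at $g=1/12$ of the series $X$ defined by $X=1+3gX^2$.

\medskip
\noindent{\bf(C) Schaeffer's bijection with a boundary} \cite{BDG04},
\cite[Section 3.1]{BG09}. A \emph{labeled tree} is a finite plane tree with integer
labels on its vertices, which vary by at most $1$ along each edge. A \emph{bridge}
of length $2q$ is a sequence of integers $\omega=(\omega_0,\ldots,\omega_{2q})$
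with steps $\pm1$ and $\omega_0=\omega_{2q}$. Let $\down(\omega)$ be the set of
the $q$ indices $j$ such that $\omega_{j+1}=\omega_j-1$. A \emph{forest on
$\omega$} consists of a labeled tree with root label $\omega_j$ for each
$j\in\down(\omega)$.

The finite maps $M$ with an outer face of degree $2q$, no inner face and a
distinguished vertex $v$ are in bijection with the pairs $(\omega,\ff)$, where
$\omega$ is a bridge of length $2q$ and $\ff$ is a forest on $\omega$ with minimal
label $1$. The bridge lists the distances from $v$ to the successive corners of
the outer face. The number $|\ff|$ of edges of $\ff$ equals $|M|$, and the edges
of $M$ incident to $v$ correspond to the corners of $\ff$ labeled $1$.

\subsection{Cutting along a shortest cycle}

Let $M$ be a map which is infinite or has an outer face. We equip it with a set
$K$ of faces, called its \emph{source}, in one of two ways.
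\begin{itemize}
\item[(a)] The map has an inner face, and $K$ consists of this face.
\item[(b)] The map has no inner face, but it has an oriented root edge. The origin
$\rho$ of this edge is at distance at least $r\geq1$ from the outer face, if there
is one, and $K=B_r$.
\end{itemize}
In both cases $K$ is connected, where two faces are adjacent if they share an
edge. A \emph{cut} is a finite set $S$ of faces that contains $K$ and does not
contain the outer face. Its \emph{size} is $|\partial S|$, where $\partial S$ is
the set of edges having a face of $S$ on exactly one side. Checking edge by edge
gives the usual submodular inequality
\begin{equation}\label{sub}
|\partial(S\cap S')|+|\partial(S\cup S')|\leq|\partial S|+|\partial S'|.
\end{equation}

Given a cut $S$, keep only its component containing $K$. Then add every component
of the complement, except the one that is infinite or contains the outer face.
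This gives a cut $S'$ with $\partial S'\subset\partial S$. Both $S'$ and its
complement are connected, so by planar duality $\partial S'$ is a cycle with
interior $S'$. Thus
\begin{equation}\label{cycle}
\text{for every cut $S$, the set $\partial S$ contains a cycle enclosing $K$.}
\end{equation}
A cut is determined by its boundary, so every cut of minimal size is the interior
of a cycle. In particular, $\Lambda_r$ is the minimal size of a cut of $\pp$ with
source $B_r$.

An \emph{inner $\ell$-piece} is a finite map with a source, whose outer face has
no marked corner and has a cycle of length $2\ell$ as its contour. It is
\emph{strictly tight} if the set of all its non-outer faces is its only cut of
size at most $2\ell$. An \emph{outer $\ell$-piece} is a map with a source of type
(a), whose inner face has a cycle of length $2\ell$ as its contour. It is
\emph{tight} if all its cuts have size at least $2\ell$. A piece may be reduced to
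a bare cycle.

An inner piece $I$ is rooted, so it has no symmetries, and we choose once and for
all a corner of its outer face. If $O$ is an outer piece with the same $\ell$, let
$I\circ O$ be obtained by gluing $I$ into the inner face of $O$, with the chosen
corner matched to the marked one. The source of $I$ is also a source of
$I\circ O$. Indeed, in case (b), paths of length at most $r-1$ from $\rho$ do not
reach the gluing cycle. For finite pieces, $|I\circ O|=|I|+|O|$.

\begin{lemma}\label{glue}
Gluing is a bijection from the pairs $(I,O)$, where $I$ is a strictly tight inner
$\ell$-piece and $O$ is a tight outer $\ell$-piece, onto the maps with a source
whose minimal cut size is $2\ell$.
\end{lemma}

\begin{proof}
By \eqref{sub}, the intersection of two cuts of minimal size has minimal size.
Hence every map with a source has a unique cut of minimal size that is contained
in all the others, which we call \emph{innermost}. It is the interior of a cycle,
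and cutting along this cycle writes the map as $I\circ O$.

It remains to show, for arbitrary $\ell$-pieces $I$ and $O$, that the set $S$ of
faces of $I\circ O$ coming from $I$ is the innermost cut if and only if $I$ is
strictly tight and $O$ is tight. The cuts contained in $S$ are those of $I$, and
the cuts containing $S$ correspond to those of $O$, with the same sizes. So the
two conditions are necessary. If they hold, then \eqref{sub} gives, for any cut
$S'$,
$$|\partial S'|\geq|\partial(S\cap S')|+|\partial(S\cup S')|-2\ell
\geq|\partial(S\cap S')|\geq2\ell,$$
and the last inequality is strict unless $S'\supset S$.
\end{proof}

\subsection{Enumeration of tight pieces}

Let $a(p,\ell)$ be the total weight of the strictly tight inner $\ell$-pieces with
an inner face of degree $2p$. Let $b(\ell,q)$ be the total weight of the finite
tight outer $\ell$-pieces with an outer face of degree $2q$.

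\begin{lemma}\label{tight}
For all $p,q,\ell\geq1$,
$$a(p,\ell)=2^{p-\ell}\binom{2p}{p+\ell},\qquad
b(\ell,q)=2\ell\;2^{q+\ell}\binom{2q}{q+\ell}.$$
\end{lemma}

\begin{proof}
An inner face of degree $2p$ is by itself a cut of size at most $2p$. Hence
$a(p,\ell)=0$ for $\ell>p$, and $a(p,p)=1$, since only the bare cycle contributes.
Similarly, the set of all non-outer faces is a cut, so $b(\ell,q)=0$ for $\ell>q$.
By Lemma \ref{glue},
\begin{equation}\label{LU}
W(p,q)=\sum_{\ell=1}^{p\wedge q}a(p,\ell)\,b(\ell,q).
\end{equation}

The claimed values satisfy the same relations. Indeed, if
$u_\ell=(p+\ell)(q+\ell)\binom{2p}{p+\ell}\binom{2q}{q+\ell}$, then
$u_{\ell+1}=(p-\ell)(q-\ell)\binom{2p}{p+\ell}\binom{2q}{q+\ell}$, so that
$$\sum_{\ell\geq0}2\ell\binom{2p}{p+\ell}\binom{2q}{q+\ell}
=\sum_{\ell\geq0}\frac{u_\ell-u_{\ell+1}}{p+q}
=\frac{pq}{p+q}\binom{2p}{p}\binom{2q}{q},$$
in agreement with \eqref{W}. We conclude by uniqueness of the LU factorization.
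Explicitly, suppose that $a(\cdot,k)$ and $b(k,\cdot)$ have the claimed values for
all $k<\ell$. Then \eqref{LU} with $p=\ell$ determines $b(\ell,\cdot)$. Since
$b(\ell,\ell)\neq0$, \eqref{LU} with $q=\ell$ then determines $a(\cdot,\ell)$.
\end{proof}

\subsection{The distance from the root to the boundary}\label{sec:dist}

Let $D_r(q)$ be the total weight of the finite maps with an outer face of degree
$2q$, no inner face, and an oriented root edge whose origin is at distance at
least $r$ from the outer face.

\begin{lemma}\label{dist}
For all integers $r,q\geq1$,
$$D_r(q)=2^{q+2}\,(1-f_r)^2\sum_{\ell=1}^q\ell\binom{2q}{q+\ell}f_r^{\,\ell-1}.$$
\end{lemma}

\begin{proof}
For real $s\geq0$ and a nonnegative bridge $\omega$, set
$$\pi_s=\frac{s(s+3)}{(s+1)(s+2)}=1-\frac{2}{(s+1)(s+2)},\qquad
w_s(\omega)=\prod_{j\in\down(\omega)}\pi_{\omega_j+s}.$$
We first express $D_r(q)$ as a sum over bridges, and then compute the sum.

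\smallskip
\noindent\emph{Step 1.} Under $\P_i$, consider a Galton--Watson tree with
offspring distribution $(2^{-k-1})_{k\geq0}$, with root label $i\geq0$ and
independent label increments uniform on $\{-1,0,1\}$. This tree is a.s.\ finite,
and each labeled tree with $n$ edges and root label $i$ has probability
$\frac12\,12^{-n}$. Let $N$ be the number of vertices labeled $0$ that have no
strict ancestor labeled $0$. We claim that
\begin{equation}\label{shift}
\E_i\big[(\pi_s)^N\big]=\pi_{i+s},
\end{equation}
with $0^0=1$. For $u\geq1$, we have
$\frac13(\pi_{u-1}+\pi_u+\pi_{u+1})=1-\frac{2}{u(u+3)}=2-1/\pi_u$, and therefore
$$\pi_u=\sum_{k\geq0}2^{-k-1}\Big(\frac{\pi_{u-1}+\pi_u+\pi_{u+1}}{3}\Big)^k.$$
Stop each line of descent when it reaches label $0$ or generation $h$, and take
the product of $\pi_{\text{label}+s}$ over the stopped vertices. By the last
display and induction on $h$, this product has mean $\pi_{i+s}$. It lies in
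$[0,1]$ and equals $(\pi_s)^N$ for large $h$, which proves \eqref{shift}.

Now let $\omega$ be a bridge of length $2q$ with $\min\omega\geq r$. Under
$\P_\omega$, consider a forest on $\omega$ made of independent trees as above, and
let $N$ be the total count over these trees. Then
$\E_\omega[(\pi_s)^N]=w_s(\omega)$. Since $\pi_0=0$ and $s\mapsto\pi_s$ has
derivative $3/2$ at $0$,
$$\tfrac32\,\P_\omega(N=1)=\partial_sw_s(\omega)\big|_{s=0}.$$
A forest with $N=1$ is obtained in exactly one way as follows. Take a forest $\ff$
on $\omega$ with positive labels, choose one of its $c(\ff)$ corners labeled $1$,
and attach to this corner, by a new edge, any labeled tree with root label $0$.
The edge and the tree contribute a total factor $\frac1{12}\cdot2$, so
$$\P_\omega(N=1)=\frac{2^{-q}}{6}\sum_{\ff}c(\ff)\,12^{-|\ff|}.$$
By (C), summing $c(\ff)\,12^{-|\ff|}$ over $\ff$ and over $\omega$ gives $D_r(q)$.
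We group bridges according to their minimum $m$, and let $\Phi(s)$ be the sum of
$w_s(\omega)$ over the bridges of length $2q$ with minimum $0$. We obtain
\begin{equation}\label{D}
D_r(q)=2^{q+2}\sum_{m\geq r}\Phi'(m).
\end{equation}

\smallskip
\noindent\emph{Step 2.} Let $V_s(z)$ be the generating function of the nonnegative
bridges started from $0$, including the trivial one, where a bridge $\omega$ of
length $2k$ counts for $z^kw_s(\omega)$. Such a bridge is a sequence of excursions
away from $0$, so
$$V_s=\frac1{1-U_s},\qquad U_s=z\,\pi_{s+1}V_{s+1}.$$
These equations determine the formal series $V_s$, coefficient by coefficient. If
$x$ is the series defined by $x=z(1+x)^2$, their solution is
\begin{equation}\label{V}
V_s=(1+x)\,\frac{1-xf_{s+1}}{1-xf_s}.
\end{equation}
Indeed, the equation $V_s=1+z\pi_{s+1}V_sV_{s+1}$ then reads
$$(1+x)(1-xf_{s+1})=1-xf_s+x\,\pi_{s+1}(1-xf_{s+2}),$$
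which holds because $\pi_{s+1}=1+f_s-f_{s+1}=f_{s+1}/f_{s+2}$.

Read cyclically, a bridge with minimum $0$ is a nonempty sequence of excursions,
with a marked step (the first step of the bridge) in the first excursion. The
generating function of these bridges is thus
$2z\,\partial_zU_s/(1-U_s)=2z\,\partial_z\log V_s$. Lagrange inversion gives
$[z^q]x^\ell=\frac{\ell}{q}\binom{2q}{q+\ell}$, so by \eqref{V},
$$\Phi(s)=2q\,[z^q]\log V_s
=2q\,[z^q]\log(1+x)
+2\sum_{\ell=1}^q\binom{2q}{q+\ell}\big(f_s^{\,\ell}-f_{s+1}^{\,\ell}\big).$$
The sum in \eqref{D} therefore telescopes. The lemma follows because
$\partial_s(f_s^{\,\ell})=\frac{\ell}{2}(1-f_s)^2f_s^{\,\ell-1}$, which tends to
$0$ as $s\to\infty$.
\end{proof}

\section{Lower bound on the length of separating cycles}\label{sec:lower}

\begin{proof}[Proof of Proposition \ref{key}]
Let $G_r(\ell)$ be the total weight of the strictly tight inner $\ell$-pieces of
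type (b) with source $B_r$. By Lemma \ref{glue},
$$D_r(q)=\sum_{\ell=1}^qG_r(\ell)\,b(\ell,q),\qquad q\geq1.$$
This system is triangular with nonzero diagonal. Lemmas \ref{tight} and \ref{dist}
show that its solution is
\begin{equation}\label{G}
G_r(\ell)=2^{1-\ell}\,(1-f_r)^2\,f_r^{\,\ell-1}.
\end{equation}

Next, there is a number $T_\ell\geq0$ such that, for every $r$ and every inner
$\ell$-piece $I$ of type (b),
\begin{equation}\label{markov}
\P(\pp=I\circ O\text{ for some tight }O)=12^{-|I|}\,T_\ell.
\end{equation}
This is the usual spatial Markov property, and we recall how it follows from (A).
Consider the maps $O$, finite or not, with no outer face and with an inner face
whose contour is a cycle of length $2\ell$. Say that $O\in E_k$ if
$|\partial S|\geq2\ell$ for every set $S$ of faces that contains the inner face
and has all its vertices within distance $k$ of that face. The sets $E_k$
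decrease, and an infinite $O$ is tight if and only if it belongs to all of them.
Let $e_k(n)$ be the number of $O\in E_k$ with $|O|=n$.

Since $I$ is rooted and its non-outer faces form a connected set, a rooted
quadrangulation can be written as $I\circ O$ in at most one way. Whether it can be
so written with $O\in E_k$ depends only on a ball of fixed radius. Hence, by (A),
$$\P(\pp\in I\circ E_k)=\lim_{n\to\infty}\frac{e_k(n-|I|)}{c_n}
=12^{-|I|}\lim_{n\to\infty}\frac{e_k(n)}{c_n}.$$
The last limit does not involve $I$, and letting $k\to\infty$ gives
\eqref{markov}.

By Lemma \ref{glue}, the event $\{\Lambda_r=2\ell\}$ is the disjoint union of the
events in \eqref{markov} over the pieces $I$ counted by $G_r(\ell)$. So
$\P(\Lambda_r=2\ell)=G_r(\ell)\,T_\ell$, and \eqref{G} gives the proposition with
$t_\ell=2^{1-\ell}T_\ell$.
\end{proof}

Before deducing Theorem \ref{main}, we compare $L$ with $\Lambda$. A short
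argument is needed, because a cycle can block all paths to infinity at its
vertices without surrounding $\rho$.

\begin{lemma}\label{compare}
For every $R\geq1$, we have $\frac12\Lambda_R\leq L(R)\leq\Lambda_{R+2}$.
\end{lemma}

\begin{proof}
The vertices of $B_R$ are within distance $R+1$ of $\rho$, so they lie strictly
inside any cycle enclosing $B_{R+2}$. This gives the upper bound.

Suppose that $\cc$ separates $B_R$ from infinity. The set $A$ of vertices that can
be reached from $\rho$ without touching $\cc$ is finite, and the faces incident to
$A$ form a cut $S\supset B_R$. An edge of $\partial S$ has no endpoint in $A$, but
it lies on a quadrangle with a vertex in $A$. So one of its endpoints is adjacent
to $A$, and this endpoint must belong to $\cc$. By \eqref{cycle}, $\partial S$
contains a cycle enclosing $B_R$. That cycle has at most two edges at each vertex
of $\cc$, so its length is at most twice the length of $\cc$.
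\end{proof}

\begin{proof}[Proof of Theorem \ref{main}(i)]
Let $m\geq1$ be an integer. We apply Proposition \ref{key} with $r=m$. Since
$f_m^{\,\ell-1}\geq(1+2/m)^{-m}\geq e^{-2}$ for $\ell\leq m$, and since
$\P(\Lambda_m\leq2m)\leq1$, we get
\begin{equation}\label{sum}
t_1+\cdots+t_m\leq\frac{e^2}{(1-f_m)^{2}}=\frac{e^2(m+2)^2}{4}\leq\frac{9e^2m^2}{4}.
\end{equation}
Now Proposition \ref{key} with $r=R$ gives
$$\P(\Lambda_R\leq2m)\leq(1-f_R)^2\,(t_1+\cdots+t_m)\leq9e^2\,\frac{m^2}{R^2},$$
and this bound is trivially true for $m=0$. By Lemma \ref{compare} and since
$\Lambda_R$ is even, $L(R)\leq\ve R$ implies
$\Lambda_R\leq2\lfloor\ve R\rfloor$. The result follows.
\end{proof}

\section{Upper bound on the length of separating cycles}\label{sec:upper}

\begin{proof}[Proof of Theorem \ref{main}(ii)]
We compare the radii $r$ and $2r$. We have $1-f_r\leq2(1-f_{2r})$ and
$f_r/f_{2r}=(r+1)/(r+2)\geq2/3$. Hence, by Proposition \ref{key},
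$$\P(\Lambda_r=2\ell)\leq4\Big(\frac{r+1}{r+2}\Big)^{\ell-1}\P(\Lambda_{2r}=2\ell)
\leq6\,e^{-\ell/(r+2)}\,\P(\Lambda_{2r}=2\ell).$$
Summing over $\ell\geq u/2$ gives $\P(\Lambda_r\geq u)\leq6\,e^{-u/(2r+4)}$ for
every $u>0$. We take $r=R+2$ and $u=aR$, and conclude with Lemma \ref{compare} and
the inequality $2R+8\leq10R$.
\end{proof}

\section{The exact distribution}\label{sec:exact}

\begin{proof}[Proof of Theorem \ref{exact}]
Set $F(y)=\sum_{\ell\geq1}(t_\ell-\ell)\,y^{\ell-1}$. By \eqref{sum}, $F$ is
analytic in the unit disk and $|F(y)|\leq C(1-|y|)^{-3}$ for some constant $C$.
Since $\Lambda_r$ is a.s.\ finite, Proposition \ref{key} gives
$$\sum_{\ell\geq1}t_\ell f_r^{\,\ell-1}=(1-f_r)^{-2}
=\sum_{\ell\geq1}\ell f_r^{\,\ell-1}.$$
Thus $F(f_r)=0$ for every integer $r\geq1$.

On the disk $\Delta=\{|y-\frac12|<\frac12\}$, we have $|y|^2<\operatorname{Re}y$,
hence $|1-y|^2<1-|y|^2\leq2(1-|y|)$. So $(1-y)^6F(y)$ is bounded on $\Delta$. For
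$r\geq2$, its zero $f_r$ is at distance $2/(r+2)$ from the boundary of $\Delta$,
and these distances are not summable. By Blaschke's condition
\cite[Theorem 15.23]{Rud}, $F$ vanishes identically, that is, $t_\ell=\ell$.

It follows that $\P(\Lambda_r>2m)=f_r^{\,m}\big(1+m(1-f_r)\big)$ for every integer
$m\geq0$. This tends to $(1+u)e^{-u}$ when $r\to\infty$ and $2m/r\to u$.
\end{proof}

\noindent{\bf Remark.} Theorem \ref{exact} and Lemma \ref{compare} give, for every
$\ve>0$,
$$\liminf_{R\to\infty}\P(L(R)\leq\ve R)\geq1-(1+\ve)e^{-\ve}.$$
The right-hand side is equivalent to $\ve^2/2$ as $\ve\to0$, so the exponent in
Theorem \ref{main}(i) is optimal. The lower bound obtained in \cite{LL} was of
order $\ve^3$.

\end{document}
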